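\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[$m$-systems of parabolic quadrics]{$m$-systems of parabolic quadrics and intersection numbers modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-systems of E. Shult and J. Thas interpolate between the ovoids and the spreads of a finite polar space. We prove that the rank $r$ of a parabolic quadric $Q(2r,q)$ carrying an $m$-system is bounded in terms of $m$ alone, and that $r\leq 2m+3$ when the characteristic exceeds $4m+9$. Examples with $r=2m+2$ exist for all $m$ and $q$. The proof rests on a congruence for the intersections of $t$-ovoids and tight sets with all subspaces of codimension at most $r-2$.
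\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1994, E. Shult and J. Thas introduced the $m$-systems of finite classical polar spaces (\cite{ST1}). We recall the definition for parabolic quadrics. Let $q$ be a power of a prime $p$, and let $Q$ be a non-singular quadratic form on $V=\F_q^{2r+1}$. The set $\cQ$ of singular points of $\mathbb P(V)$ is the parabolic quadric $Q(2r,q)$ of rank $r$. Its generators are the totally singular subspaces of dimension $r$ (all dimensions are vector space dimensions). An \emph{$m$-system} is a set of $q^r+1$ totally singular subspaces of dimension $m+1$ such that any two distinct members $\pi,\pi'$ satisfy:
$$\pi^\perp\cap\pi'=0.$$
The $0$-systems are the ovoids and the $(r-1)$-systems are the spreads.

The basic question is for which ranks $m$-systems exist. In symplectic spaces, elliptic quadrics and Hermitian spaces of odd dimension, an $m$-system gives rise to a strongly regular graph, and N. Hamilton and R. Mathon deduced from this that the rank is bounded in terms of $m$ (\cite{HM}). In the symplectic case their bound is $r\leq 2m+2$. It applies to $Q(2r,q)$ for $q$ even, since this polar space is then symplectic. For $q$ odd, the intersection numbers with the elliptic hyperplanes are not determined and the argument breaks down. This leaves the following:

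\begin{problem}\label{Prob}
Let $m\geq 0$. Is there a bound, depending only on $m$, for the integers $r$ such that $Q(2r,q)$ has an $m$-system for some $q$?
\end{problem}

For $m=0$, A. Gunawardena and G. Moorhouse proved with the help of two-graphs that $r\leq 3$ (\cite{GM}), and $r=3$ does occur when $p=3$ (\cite{KAN}). For $m\geq 1$, the $p$-rank method of A. Blokhuis and G. Moorhouse (\cite{BM}), extended by E. Shult and J. Thas (\cite{ST2}) and by P. Sin (\cite{SIN}), bounds $r$ in terms of $m$ and $p$. It gives nothing when $p$ is large with respect to $r$, and to our knowledge the Problem was open for every $m\geq 1$. We answer it positively:

\begin{theorem}\label{T1}
Assume that $Q(2r,q)$ has an $m$-system.\par
\noindent 1) If $p>4m+9$, then $r\leq 2m+3$.\par
\noindent 2) In every characteristic, $r\leq 24(m+1)^{3/2}$.
\end{theorem}

There are $m$-systems with $r=2m+2$ for all $m$ and $q$ (see Section \ref{Example}). Thus, for $p>4m+9$, the largest possible rank is $2m+2$ or $2m+3$.

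Theorem \ref{T1} comes from a congruence for intersection numbers. For a function $\nu$ on $\cQ$ and a subspace $W\subset V$, let $\nu(W)$ be the sum of the values of $\nu$ at the singular points of $W$. We set:
$$(\cA\nu)(P)=\nu(P^\perp),\qquad P\in\cQ.$$
We say that $\nu$ is \emph{intriguing} if one of the two functions $\cA\nu\pm q^{r-1}\nu$ is constant. The subsets of $\cQ$ with an intriguing characteristic function are the tight sets and the $t$-ovoids, the latter being the sets which meet every generator in $t$ points (\cite{BKLP}).

\begin{theorem}\label{T2}
Let $r\geq 3$ and $p>2r+1$. Let $\nu:\cQ\rightarrow\mathbb Z$ be intriguing. Then, for every subspace $W\subset V$ of codimension at most $r-2$, we have:
$$\nu(W)\equiv\nu(V)\pmod p.$$
\end{theorem}

The prototypes of this result are due to S. Ball (\cite{BAL}) and to S. Ball, P. Govaerts and L. Storme (\cite{BGS}). They showed, in every characteristic, that the ovoids of $Q(4,q)$ and of $Q(6,q)$ meet each hyperplane in $1$ modulo $p$ points. Hyperplanes do not suffice for our purpose, because the subspace $(\pi+\pi')^\perp$ avoided by an $m$-system has codimension $2m+2$.

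Let us outline the proof of Theorem \ref{T2}. Up to a constant, $\nu$ lies in an eigenspace $E$ of $\cA$. We treat the Frobenius conjugates of the coordinates as independent variables, one for each digit in base $p$, and we show that a large class of simple modules of the finite spin group occur at most once in the reduction of $E$ modulo $p$ (Proposition \ref{MultOne}). On these constituents, the invariant bilinear form then obeys a $p$-adic substitute for the Cauchy--Schwarz inequality. It is therefore enough to pair the characteristic function of $W$, projected to $E$, with its own translates. The unknown function $\nu$ has disappeared from this computation, and the Ax--Katz theorem applies.

The filtration by digits is that of M. Bardoe and P. Sin (\cite{BS}); it was applied to symplectic groups by D. Chandler, P. Sin and Q. Xiang (\cite{CSX}). To study one digit, we use a truncated form of R. Howe's duality between $\SL_2$ and the orthogonal group (\cite{HOW}), with tilting modules in the role that they have in the work of A. Adamovich and G. Rybnikov (\cite{AR}). The same truncated algebra appears in A. Langer's study of the Frobenius morphism of quadrics (\cite{LAN}). The use of multiplicity one to control invariant lattices is classical (see for example \cite{PLE}).

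We do not decide the case $r=2m+3$, and we do not expect assertion 2) of Theorem \ref{T1} to be sharp. Hyperbolic quadrics and Hermitian spaces of even dimension are not treated here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T2}}

\subsection{Notation}${}$\par
In this section $r\geq 3$ and $p>2r+1$. We write $q=p^n$, $h=\frac{p-1}{2}$ and $[j]=\frac{q^j-1}{q-1}$. After scaling $Q$, we can assume that:
$$Q=x_1z_1+\cdots+x_rz_r+y^2.$$
Let $\F$ be an algebraic closure of $\F_q$, let $\fo$ be its ring of Witt vectors, and let $K$ be the field of fractions of $\fo$. We endow $K^{\cQ}$ with the form $\langle f,f'\rangle=\sum_P f(P)f'(P)$.

The quadric has $[2r]$ points, a tangent hyperplane contains $[2r-1]$ of them, and two distinct tangent hyperplanes have $[2r-2]$ of them in common. Thus $\cA^2=q^{2r-2}+[2r-2]J$, where $J$ is the all-one matrix. We get an orthogonal decomposition:
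$$K^{\cQ}=K\mathbf 1\oplus E_+\oplus E_-,$$
where $\cA$ acts on $E_\pm$ by $\pm q^{r-1}$. The projector onto $E_\pm$ is:
\begin{equation}\label{Proj}
\pr_\pm=\frac12\,(1\pm q^{1-r}\cA)\Big(1-\frac{J}{[2r]}\Big).
\end{equation}

Let $G$ be the algebraic group $\mathrm{Spin}(Q)$ over $\F$, and let $\Gamma=G(\F_q)$. The weights of $G$ are the $r$-tuples $\mu=(\mu_1,\ldots,\mu_r)$ in $\mathbb Z^r$ or in $(\frac12+\mathbb Z)^r$. The variables $x_a,z_a,y$ have weights $\varepsilon_a,-\varepsilon_a,0$, where $(\varepsilon_a)$ is the standard basis. A weight is dominant if $\mu_1\geq\cdots\geq\mu_r\geq0$. It is restricted if moreover the integers $\mu_a-\mu_{a+1}$ and $2\mu_r$ are less than $p$. We set $|\mu|=\sum_a\mu_a$ and $\rho=(r-\frac12,\ldots,\frac32,\frac12)$.

Let $L(\mu)$ be the simple $G$-module of highest weight $\mu$; it is self-dual. Let $\Sigma=L(\frac12,\ldots,\frac12)$ be the spin module. We write $M^{(i)}$ for the $i$th Frobenius twist of a module $M$, and $[M:L]$ for a composition multiplicity. By R. Steinberg's theorems (\cite{STE}), the modules
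\begin{equation}\label{Simple}
\tau=L(\mu^0)\otimes L(\mu^1)^{(1)}\otimes\cdots\otimes L(\mu^{n-1})^{(n-1)},\qquad \mu^i\text{ restricted},
\end{equation}
are pairwise non-isomorphic and are all the simple $\F\Gamma$-modules. In particular, every simple $\F\Gamma$-module is self-dual.

We call a weight \emph{greedy} if it has the form $(p-1,\ldots,p-1,a,0,\ldots,0)$ for an integer $0\leq a\leq p-1$. Such a weight $\mu$ is determined by $|\mu|$. We call it \emph{short} if moreover $\mu_r=0$. Short weights are restricted. We say that the module \eqref{Simple} is short if all the $\mu^i$ are short.

Finally, we recall some facts on tilting modules for $\SL_2$ (\cite{DON}, section 2; \cite{JAN}, part II, chapter E). A tensor product of simple modules of highest weights less than $p$ is a direct sum of indecomposable tilting modules $T(N)$, $N\geq 0$. The module $T(N)$ is self-dual, has highest weight $N$, and contains the Weyl module $\Delta(N)$, of dimension $N+1$. For $N\leq p-1$ we have $T(N)=\Delta(N)$. Now let
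$$N=p-1+N_0+pN_1,\qquad 0\leq N_0,N_1\leq p-1.$$
Then $T(N)$ has a simple socle, of highest weight $p-1-N_0+pN_1$; in this range the socle therefore determines $N$. Moreover, $T(N)$ is free over $\F[X]/(X^p)$, where $X$ is the raising operator of the Lie algebra. With $\chi_j(Z)=Z^{j}+Z^{j-2}+\cdots+Z^{-j}$, its character is:
\begin{equation}\label{Char}
\chi_{p-1}(Z)\,(Z^{N_0}+Z^{-N_0})\,\chi_{N_1}(Z^p),
\end{equation}
where the middle factor is replaced by $1$ if $N_0=0$.

%%%%%%%%%%%
\subsection{The truncated algebra $S$}${}$\par
Let $S$ be the quotient of $\F[x_1,\ldots,x_r,z_1,\ldots,z_r,y]$ by the $p$th powers of the variables, and set:
$$R=S/QS,\qquad \delta=(2r+1)h.$$
The algebras $S$ and $R$ are graded $G$-modules, with homogeneous components $S_d$ and $R_d$.

\begin{lemma}\label{Greedy}
Every composition factor of $S$ has a greedy highest weight.
\end{lemma}
\begin{proof}
Let $\mu$ be such a highest weight. Its entries are integers between $0$ and $p-1$. For $a<b$, the two copies of $\mathfrak{sl}_2$ attached to the roots $\varepsilon_a\pm\varepsilon_b$ act by row and column operations on the matrix
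$$\begin{pmatrix}x_a&x_b\\-z_b&z_a\end{pmatrix},$$
and they kill the other variables. The left and right Casimir operators agree on the polynomials in the entries of a $2\times2$ matrix. Indeed, this holds over $\mathbb Q$ by the Cauchy decomposition, hence over $\mathbb Z$. Evaluating them on a highest weight vector of $L(\mu)$, we get:
$$(\mu_a+\mu_b+1)^2\equiv(\mu_a-\mu_b+1)^2\pmod p.$$
Thus $\mu_b=0$ or $\mu_a=p-1$.
\end{proof}

Let $u_a=x_az_a$. For $j\geq0$, we set:
$$Q^{[j]}=\sum\frac{u^\alpha y^{2i}}{\alpha!\,i!}\in S_{2j},$$
where the sum runs over $\alpha\in\{0,\ldots,p-1\}^r$ and $0\leq i\leq h$ with $|\alpha|+i=j$. For $s\in\F$, let $\gamma_s=\sum_j s^jQ^{[j]}$.

\begin{lemma}\label{Howe}
There is a rational action of $\SL_2$ on $S$, commuting with $G$, such that:\par
\noindent 1) $S_d$ is the weight space of weight $d-\delta$, the operator $X$ is the multiplication by $Q$, and the upper unipotent matrices act as the multiplications by the $\gamma_s$.\par
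\noindent 2) The monomials in $x_1,\ldots,x_r$ are fixed by the lower unipotent matrices.\par
\noindent 3) $S$ is a direct sum of modules $T(N)$ with $N\leq\delta$, and it is self-dual as a module for $G\times\SL_2$.
\end{lemma}
\begin{proof}
The element $\gamma_s$ has constant term $1$, and $\partial\gamma_s=s(\partial Q)\gamma_s$ for every partial derivative $\partial$. These properties characterize it, since only the constants of $S$ are killed by all partial derivatives. Thus $\gamma_s$ is $G$-invariant. Moreover, in coordinates over $\F$ such that $Q=y_0^2+\cdots+y_{2r}^2$, we have $\gamma_s=\prod_l\sum_{j\leq h}(sy_l^2)^j/j!$.

On $\F[y_l]/(y_l^p)$, the operators $y_l^2$ and $-\frac14\partial_{y_l}^2$ define an action of $\mathfrak{sl}_2$. The even and odd parts are the simple restricted modules of highest weights $h$ and $h-1$. They lift to $\SL_2$, and $y_l^j$ has weight $j-h$. We let $\SL_2$ act on $S$ through the tensor product of these $2r+1$ modules, which is tilting. The upper and lower unipotent matrices with parameter $s$ act by $\gamma_s$ and by $\gamma_{-s/4}(\partial)$, where $F(\partial)$ is obtained from $F$ by substituting $\partial_{y_l}$ for $y_l$. Both operators commute with $G$. In the original coordinates, the second one is a polynomial in the $\partial_{x_a}\partial_{z_a}$ and $\partial_y^2$ with constant term $1$. This gives 1) and 2).

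The form $(F,F')\mapsto(F(\partial)F')(0)$ on $S$ is symmetric, non-degenerate and $G$-invariant, and it makes $\gamma_s$ adjoint to $\gamma_s(\partial)$. It identifies the dual of $S$ with the twist of $S$ by an inner automorphism of $\SL_2$. This gives 3).
\end{proof}

By a maximal vector we mean a non-zero weight vector for $G$ which is fixed by the positive root subgroups.

\begin{lemma}\label{Maximal}
Let $F\in Q^{p-1}S$ be a homogeneous maximal vector of weight $\mu$. Then $F$ is a scalar multiple of $Q^{[j]}x^\mu$ for some $j\geq p-1$.
\end{lemma}
\begin{proof}
The weight $\mu$ is dominant, so we can write:
$$F=x^\mu\sum c(\alpha,\beta)u^\alpha y^\beta,$$
where $0\leq\alpha_a\leq p-1-\mu_a$, $0\leq\beta\leq p-1$, and $D=2|\alpha|+\beta$ is fixed. Since $F$ is the product of $Q^{p-1}$ and an element of weight $\mu$, we have $D\geq2p-2$. The root vectors $x_a\partial_y-2y\partial_{z_a}$ kill $F$. Taking the coefficient of $x_ax^\mu u^\alpha y^{\beta-1}$, we get:
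\begin{equation}\label{Rec}
\beta\,c(\alpha,\beta)=2(\alpha_a+1)\,c(\alpha+\varepsilon_a,\beta-2)
\end{equation}
whenever $\alpha_a\leq p-2-\mu_a$ and $2\leq\beta\leq p$, with the convention $c(\alpha,p)=0$.

Assume that $D$ is odd. Then $\alpha\neq0$ in every term. Relation \eqref{Rec} and a descending induction on $\beta$, starting from $\beta=p$, show that $F=0$, which is absurd.

Thus $D=2j$ with $j\geq p-1$. Write $\beta=2i$. Relation \eqref{Rec} says that $\alpha!\,i!\,c(\alpha,2i)$ does not change when a unit is moved between $i$ and some $\alpha_a$. A move between $\alpha_a$ and $\alpha_b$ is the composite of two such moves, taken in a suitable order. The indices $(\alpha,i)$ are the lattice points of a box with a fixed sum of coordinates, so they are all connected by moves. Hence $\alpha!\,i!\,c(\alpha,2i)$ is constant.
\end{proof}

Let $\cE=\operatorname{End}_{\SL_2}(S)$. For each $N$ such that $T(N)$ is a summand of $S$, let $\epsilon_N\in\cE$ be a projector onto one such summand, and let $M_N$ be the simple quotient of $\cE\epsilon_N$. The $M_N$ are the simple $\cE$-modules, and $[M:M_N]=\dim\epsilon_NM$ for every finite-dimensional $\cE$-module $M$. We view them as $G$-modules through $G\rightarrow\cE^\times$.

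\begin{lemma}\label{MN}${}$\par
\noindent 1) If $N<p-1$, then $M_N$ has no weight whose last coordinate is zero.\par
\noindent 2) If $N\geq p-1$, then $M_N\simeq L(\mu)$, where $\mu$ is the greedy weight with $|\mu|=\delta-N$.
\end{lemma}
\begin{proof}${}$\par
\noindent 1) Let $S^0$ be the sum of the weight spaces of $S$ with last coordinate zero. It is an $\SL_2$-summand of $S$, and the corresponding part of $M_N$ has dimension equal to the multiplicity of $T(N)$ as a summand of $S^0$. We have $S^0=S'[u_r]/(u_r^p)$, where $S'$ is generated by the variables other than $x_r,z_r$. Since $Q=u_r+Q'$ with $Q'\in S'$ and $Q'^p=0$, the module $S^0$ is free over $\F[Q]/(Q^p)$. So it has no summand of dimension $N+1<p$.

\noindent 2) Let $v$ be a highest weight vector in the socle of $\epsilon_NS\simeq T(N)$. It is killed by $Q$, so $v\in Q^{p-1}S$ by freeness. A homomorphism $T(N)\rightarrow T(N')$ between summands of $S$ which does not kill $v$ is injective. Then $N'\geq N$, the two socles agree, and the homomorphism is an isomorphism. It follows that the radical of $\cE$ kills $v$. Therefore:
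$$M_N\simeq\cE v\subset Q^{p-1}S.$$
Every non-zero element of $\cE v$ is homogeneous and generates under $\SL_2$ a copy of the socle of $T(N)$.

Let $L(\mu)$ be a simple $G$-submodule of $\cE v$. By Lemma \ref{Maximal}, it contains $Q^{[j]}x^\mu\neq0$ for some $j\geq p-1$. Set $N'=\delta-|\mu|=h+\sum_a(p-1-\mu_a)$. The vector $Q^{[i]}x^\mu$ is non-zero exactly for $0\leq i\leq N'$; in particular $N'\geq p-1$. By Lemma \ref{Howe}, the $\SL_2$-module generated by $x^\mu$ is a quotient of $\Delta(N')$ containing these $N'+1$ vectors. Hence it is $\Delta(N')$. Its socle is that of $T(N')$, and it contains a copy of the socle of $T(N)$. Thus $N'=N$. By Lemma \ref{Greedy}, $\mu$ is the greedy weight with $|\mu|=\delta-N$.

Since $-N$ is a weight of $T(N)$, the module $M_N$ is a subquotient of $S_{\delta-N}$, in which $x^\mu$ spans the weight space of weight $\mu$. So $L(\mu)$ is the socle of $M_N$, and $[M_N:L(\mu)]=1$. Finally, $M_N$ is self-dual, because $S$ and $T(N)$ are. Its head is therefore also $L(\mu)$, and $M_N$ is simple.
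\end{proof}

\begin{proposition}\label{OneDigit}
Let $\mu$ be a short weight. Then:\par
\noindent 1) $[S:L(\mu)]=p\,[R:L(\mu)]$, and $[R_d:L(\mu)]\leq1$ for all $d$.\par
\noindent 2) There is an integer $b$, depending only on $\mu$, such that $[R_d:L(\mu)]=1$ implies:
$$d\leq(2r-1)(p-1),\qquad d\equiv|\mu|\pmod 2,\qquad 2d+2r-1\equiv\pm b\pmod p.$$
\end{proposition}
\begin{proof}
Let $N=\delta-|\mu|\geq 3h$, and write $N=p-1+N_0+pN_1$ as in \eqref{Char}. We can assume that $L(\mu)$ occurs in $S$. By Lemma \ref{MN}, the only simple $\cE$-module in which it occurs is $M_N\simeq L(\mu)$. Thus $[S:L(\mu)]=\dim T(N)$, and $[R_d:L(\mu)]$ is the multiplicity of the weight $d-\delta$ in $T(N)/XT(N)$. Freeness gives the first equality. By \eqref{Char}, the degrees which occur are:
$$d=(2r-1)h\pm N_0+p(2i-N_1),\qquad 0\leq i\leq N_1,$$
each of them once. Since $N_0+pN_1=(2r-1)h-|\mu|$, assertion 2) holds with $b=2N_0$.
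\end{proof}

%%%%%%%%%%%
\subsection{The eigenspaces $E_\pm$ modulo $p$}${}$\par
We first check that, for short modules, the digits do not interact.

\begin{lemma}\label{NoCarry}
Let $\tau$ be short, written as in \eqref{Simple}. Let $Y_0,\ldots,Y_{n-1}$ be subquotients of the $G$-module $S$. Then:
$$\Big[\bigotimes_{i}Y_i^{(i)}:\tau\Big]_\Gamma=\prod_i\,[Y_i:L(\mu^i)]_G.$$
\end{lemma}
\begin{proof}
We can assume that $Y_i=L(\lambda^i)$ with $\lambda^i$ greedy. If all the $\lambda^i$ are restricted, we apply Steinberg's theorems. Otherwise we must show that $\tau$ does not occur. After a Frobenius twist, we can assume that $\lambda^0$ is not restricted. Then $\lambda^0=(p-1,\ldots,p-1,a)$ with $a>h$, and:
$$Y_0\simeq L(\lambda')\otimes\Sigma^{(1)},\qquad \lambda'=\Big(\frac p2-1,\ldots,\frac p2-1,a-\frac p2\Big).$$
The tensor product is thus $L(\lambda')\otimes Y^{(1)}$, where $Y=\Sigma\otimes\bigotimes_{i\geq1}Y_i^{(i-1)}$. The weights of $Y$ have entries less than $p^{n-1}$. Hence each composition factor of $Y$ has the form $L(\zeta)\otimes C^{(n-1)}$, where $\zeta$ is $p^{n-1}$-restricted and $C$ is $\F$ or $\Sigma$. Since $C^{(n)}\simeq C$ as $\Gamma$-modules, we are reduced to the modules
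$$(L(\lambda')\otimes C)\otimes L(\zeta)^{(1)}.$$
The weights of $L(\lambda')\otimes C$ have entries at most $h$, so its composition factors are restricted. If $\tau$ occurs, then $L(\mu^0)$ is one of them. As $\mu^0$ is integral and greedy, this forces $C=\Sigma$ and $\mu^0=(a',0,\ldots,0)$.

By the linkage principle (\cite{JAN}, part II, chapter 6), $\mu^0+\rho$ is then congruent modulo $p\mathbb Z^r$ to a signed permutation of $\lambda'+\varepsilon+\rho$, for some $\varepsilon\in\{\pm\frac12\}^r$. The first $r-1$ entries of $\lambda'+\varepsilon+\rho$ have the form $\frac p2+j$ with $0\leq j\leq r-1$. Since $r\geq3$, both $\frac12$ and $\frac32$ are entries of $\mu^0+\rho$, so one of them is congruent to some $\pm(\frac p2+j)$. Thus $p$ divides an odd integer of absolute value at most $2r+1$, a contradiction.
\end{proof}

Let $\cF$ be the algebra of functions $V\rightarrow\F$. For each coordinate $\xi$ and each $i\in\mathbb Z/n\mathbb Z$, set $\xi_i=\xi^{p^i}$, so that $\xi_i^p=\xi_{i+1}$. The monomials in the $\xi_i$ with exponents less than $p$ form a basis of $\cF$. Such a monomial has a multidegree $(d_0,\ldots,d_{n-1})$, and its ordinary degree is $\sum_id_ip^i$. As in \cite{BS}, we filter $\cF$ by $\sum_id_i$. This filtration is stable under $\Gamma$ and under the scalars $\F_q^\times$, and:
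$$\operatorname{gr}\cF\simeq\bigotimes_iS^{(i)}.$$
For $a\in\F_q$, let $\cF_a$ be the algebra of functions on $\{v\in V,\ Q(v)=a\}$, with the quotient filtration. The function $Q^{p^i}$ is the form $Q$ evaluated at the $\xi_i$, and it is constant in $\cF_a$. We thus have surjections:
\begin{equation}\label{Gr}
\bigotimes_iR^{(i)}\twoheadrightarrow\operatorname{gr}\cF_a.
\end{equation}
Let $\overline E_\pm$ be the reduction modulo $p$ of a $\Gamma$-stable lattice in $E_\pm$.

\begin{lemma}\label{Trace}
For every simple $\F\Gamma$-module $\tau$, we have:
$$[\overline E_+:\tau]-[\overline E_-:\tau]=[\cF_1:\tau]-[\cF_0:\tau].$$
\end{lemma}
\begin{proof}
We compare Brauer characters. Let $g\in\mathrm{SO}(V)$ have order prime to $p$. Its fixed space $V_0$ is non-degenerate, of odd dimension $2j+1$. Let $\eta=1$ if $V_0^\perp$ is hyperbolic or zero, and $\eta=-1$ otherwise. Comparing discriminants, we see that $V_0$ contains $q^{2j}+\eta q^j$ vectors with $Q=1$, and $q^{2j}$ vectors with $Q=0$. So we must prove that the traces of $g$ on $E_+$ and on $E_-$ differ by $\eta q^j$, that is:
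$$\operatorname{tr}(g\cA)=[2r-1]+\eta q^{r+j-1}.$$

This trace is the number of $P\in\cQ$ with $gP\perp P$. These are the common projective zeros of $Q$ and of $Q'(v)=Q((g-1)v)$. Let $\psi$ be a non-trivial additive character of $\F_q$. The number of common zeros in $V$ is:
$$q^{-2}\sum_{s,t\in\F_q}\sum_{v\in V}\psi(sQ(v)+tQ'(v)).$$
The radical of $sQ+tQ'$ is the kernel of $s+t(2-g-g^{-1})$. For $s\neq0$ it has even dimension, because the eigenvalues of $g$ other than $1$ come in inverse pairs. So this form has odd rank, and its Gauss sums cancel when $(s,t)$ runs over its non-zero multiples. Only the terms with $s=0$ remain, and they give:
$$q^{-1}\#\{v\in V,\ Q'(v)=0\}=q^{2j}\#\{v\in V_0^\perp,\ Q(v)=0\}=q^{2r-1}+\eta(q-1)q^{r+j-1}.$$
It remains to subtract $1$ and to divide by $q-1$.
\end{proof}

The following multiplicity one result is the main step of the proof.

\begin{proposition}\label{MultOne}
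If $\tau$ is short, then $[\overline E_+:\tau]\leq1$ and $[\overline E_-:\tau]\leq1$.
\end{proposition}
\begin{proof}
By \eqref{Gr}, Lemma \ref{NoCarry} and Proposition \ref{OneDigit}, we have for all $a\in\F_q$:
$$[\cF_a:\tau]\leq\prod_i[R:L(\mu^i)]=q^{-1}[\cF:\tau].$$
Since $\cF=\bigoplus_a\cF_a$, all these inequalities are equalities. By Lemma \ref{Trace}, the two multiplicities of the statement are equal. So it is enough to show that their sum is at most $2$.

The functions on $\cQ$ embed in the $\F_q^\times$-invariants of $\cF_0$. By \eqref{Gr} and Lemma \ref{NoCarry}, the sum is therefore at most the number of tuples $(d_i)$ such that:
$$[R_{d_i}:L(\mu^i)]=1\ \text{ for all }i,\qquad \sum_id_ip^i\equiv0\pmod{q-1}.$$
For such a tuple, and with indices modulo $n$, we set:
$$s_i=\frac1{q-1}\sum_{j=0}^{n-1}d_{i+j}p^j\in\mathbb Z.$$
Then $d_i=ps_{i+1}-s_i$. Proposition \ref{OneDigit} provides integers $b_i$, depending only on $\tau$, such that:
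$$0\leq s_i\leq2r-1,\qquad s_{i+1}-s_i\equiv|\mu^i|\pmod2,\qquad 2r-1-2s_i\equiv\pm b_i\pmod p.$$

Let $(s_i')$ come from another tuple. The integers $2r-1-2s_i$ and $2r-1-2s'_i$ are odd, less than $p$ in absolute value, and congruent modulo $p$ up to sign. So they are equal up to sign, and $s_i'\in\{s_i,2r-1-s_i\}$. These two values have opposite parities, while the parity of $s'_i-s_i$ does not depend on $i$. Hence either $s_i'=s_i$ for all $i$, or $s_i'=2r-1-s_i$ for all $i$. There are thus at most two tuples.
\end{proof}

%%%%%%%%%%%
\subsection{Intersection numbers}${}$\par
For a subspace $W\subset V$, let $f_W\in\fo^{\cQ}$ be the characteristic function of the set of singular points of $W$.

\begin{lemma}\label{Short}
Let $W$ have codimension at most $r-2$. Then every composition factor of the $\F\Gamma$-module generated by $f_W$ modulo $p$ is short.
\end{lemma}
\begin{proof}
This module is a quotient of the submodule $M\subset\cF$ generated by the characteristic function $\prod_l(1-\ell_l^{q-1})$ of $W$, where the $\ell_l$ are independent equations of $W$. This function has ordinary degree at most $(r-2)(q-1)$, and it is equal to its $p$th power. The $p$th power map permutes our basis of monomials and shifts the multidegrees cyclically. So, if a monomial of multidegree $(d_i)$ occurs, then for all $i$ we have $d_ip^{n-1}\leq(r-2)(q-1)$, and hence:
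$$d_i<(r-2)p\leq(r-1)(p-1).$$
The same holds for the translates of $W$. Thus $\operatorname{gr}M$ lies in the sum of the modules $\bigotimes_iS_{d_i}^{(i)}$ with all $d_i\leq(r-1)(p-1)$. A composition factor $L(\mu)$ of such an $S_{d_i}$ has $\mu$ greedy and $|\mu|\leq d_i$, so $\mu$ is short.
\end{proof}

\begin{lemma}\label{Gram}
Let $W$ and $W'$ have codimension at most $r-2$. Then:
$$\langle\pr_\pm f_W,f_{W'}\rangle\in q\fo.$$
\end{lemma}
\begin{proof}
By the Ax--Katz theorem (\cite{KAT}), the number of common zeros of $s$ quadratic forms in $\F_q^l$ is divisible by $q^{\lceil l/2\rceil-s}$. Write $f=f_W$, $f'=f_{W'}$, and $|f|=\langle f,\mathbf 1\rangle$. By \eqref{Proj}, we have:
$$2\langle\pr_\pm f,f'\rangle=\Big(\langle f,f'\rangle-\frac{|f||f'|}{[2r]}\Big)\pm q^{1-r}\Big(\langle\cA f,f'\rangle-\frac{[2r-1]}{[2r]}|f||f'|\Big).$$
The spaces $W$, $W'$ and $W\cap W'$ have dimension at least $5$. So $|f|$, $|f'|$ and $\langle f,f'\rangle$ are congruent to $1$ modulo $q$, and the first bracket lies in $q\fo$.

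Let $a$ and $a'$ be the numbers of zeros of $Q$ in $W$ and in $W'$. Let $b$ be the number of $(v,v')\in W\times W'$ with $Q(v)=Q(v')=0$ and $v\perp v'$. Then:
$$(q-1)^2\langle\cA f,f'\rangle=b-a-a'+1,\qquad (q-1)^2|f||f'|=aa'-a-a'+1.$$
Thus the second bracket is congruent to $(b-aa')/(q-1)^2$ modulo $q^{2r-1}$. Both $b$ and $aa'$ count the common zeros of at most three quadratic forms in at least $2r+6$ variables, so they are divisible by $q^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Set:
$$\nu_0=\nu-\frac{\nu(V)}{[2r]}\mathbf 1\in\fo^{\cQ}.$$
Since $\nu$ is intriguing, $\nu_0$ belongs to one of the spaces $E_\pm$. We call it $E$, and we write $\pr$ for its projector. Let $f=f_W$. Since $\langle f,\mathbf 1\rangle\equiv[2r]\equiv1\pmod p$, we have:
$$\langle f,\nu_0\rangle\equiv\nu(W)-\nu(V)\pmod p.$$
Assume, for a contradiction, that $\langle f,\nu_0\rangle$ is a unit of $\fo$.

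We use the standard properties of idempotents and projective covers over $\fo\Gamma$ (\cite{SER}, part III). Writing $1$ as a sum of primitive idempotents, we find one of them, $e$, such that $\langle ef,\nu_0\rangle$ is a unit. Let $\tau$ be the simple module attached to $e$. Since $ef$ is non-zero modulo $p$, Lemma \ref{Short} shows that $\tau$ is short. By Proposition \ref{MultOne}, we get:
$$\dim_KeE=[\overline E:\tau]\leq1.$$
Let $*$ be the anti-involution of $\fo\Gamma$ given by $g\mapsto g^{-1}$; it is the adjunction for $\langle\cdot,\cdot\rangle$. The primitive idempotent $e^*$ is attached to the dual of $\tau$, which is $\tau$. Thus $e^*=ueu^{-1}$ for some unit $u$ of $\fo\Gamma$. We set:
$$v=e\pr f\in eE,\qquad w=e^*\nu_0\in\fo^{\cQ}.$$
Then $\langle v,w\rangle=\langle ef,\nu_0\rangle$ is a unit, so $v$ spans $eE$. Since $u^{-1}w=eu^{-1}\nu_0\in eE$, we can write $u^{-1}w=\kappa v$ with $\kappa\in K$. On the one hand:
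$$\kappa\langle v,w\rangle=\langle u^{-1}w,w\rangle\in\fo,$$
so that $\kappa\in\fo$. On the other hand:
$$\langle v,w\rangle=\kappa\langle v,uv\rangle.$$
But $\langle v,uv\rangle$ is an $\fo$-linear combination of the numbers $\langle\pr f_{gW},f_{g'W}\rangle$ with $g,g'\in\Gamma$. By Lemma \ref{Gram}, it lies in $q\fo$. So $\langle v,w\rangle$ is not a unit, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Answer to Problem \ref{Prob} for $p>4m+9$}

From now on we set $k=m+1$, and we assume only that $r\geq2$. A \emph{weighted $t$-ovoid} is a function $\nu:\cQ\rightarrow\mathbb Z$ such that $\nu(\Pi)=t$ for every generator $\Pi$. The next Lemma is known (\cite{BKLP}, \cite{ST1}); we include its short proof.

\begin{lemma}\label{Ovoid}${}$\par
\noindent 1) A weighted $t$-ovoid $\nu$ is intriguing, and $\nu(V)=t(q^r+1)$.\par
\noindent 2) The set $\cO$ of points covered by an $m$-system is a $[k]$-ovoid.
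\end{lemma}
\begin{proof}
Choose a generator $\Pi$ uniformly at random. It contains a given singular point with probability $(q^r+1)^{-1}$. It contains two given distinct orthogonal singular points with probability $(q^r+1)^{-1}(q^{r-1}+1)^{-1}$.

\noindent 1) The average of $\nu(\Pi)$ gives the value of $\nu(V)$. Its average over the generators through a point $P$ gives:
$$t=\nu(P)+\frac{(\cA\nu)(P)-\nu(P)}{q^{r-1}+1}.$$
Thus $\cA\nu+q^{r-1}\nu$ is constant.

\noindent 2) The members of the $m$-system are pairwise disjoint, so $|\cO|=[k](q^r+1)$. A point of one member is orthogonal to exactly $[k-1]$ points of each other member. So the number of other points of $\cO$ orthogonal to it is:
$$[k]-1+q^r[k-1]=([k]-1)(q^{r-1}+1).$$
Let $Z=|\Pi\cap\cO|$. Then $Z$ has mean $[k]$, and $Z(Z-1)$ has mean $[k]([k]-1)$. The variance of $Z$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, assertion 1)]
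Assume that $r\geq2k+2$. Let $\pi,\pi'$ be two distinct members of the $m$-system, and let $\cO$ be as in Lemma \ref{Ovoid}. The space $\pi+\pi'$ is hyperbolic of dimension $2k$, so $W=(\pi+\pi')^\perp$ is non-degenerate of Witt index $r-k$. Each member is distinct from $\pi$ or from $\pi'$. Hence $W$ contains no point of $\cO$.

Choose a totally singular subspace $U\subset W$ of dimension $r-2k-2$. The space $V'=U^\perp/U$ carries a parabolic quadric of rank $r'=2k+2$. For a point $P$ of this quadric, let $\nu(P)$ be the number of points of $\cO\cap U^\perp$ which project onto $P$. The generators of $V'$ correspond to the generators of $V$ containing $U$, and $U$ contains no point of $\cO$. By Lemma \ref{Ovoid}, $\nu$ is a weighted $[k]$-ovoid. So it is intriguing, and:
$$\nu(V')=[k](q^{r'}+1)\equiv1\pmod p.$$
The subspace $W'=(W\cap U^\perp)/U$ has codimension $2k=r'-2$ in $V'$, and $\nu(W')=0$. Since $p>4m+9=2r'+1$, this contradicts Theorem \ref{T2}. Thus $r\leq2k+1=2m+3$.
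\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Answer to Problem \ref{Prob} for general $q$}

For each $m$, only finitely many characteristics remain. For them we use the following crude form of the $p$-rank bounds of \cite{BM}, \cite{ST2} and \cite{SIN}.

\begin{lemma}\label{Rank}
Let $q$ be odd. If $Q(2r,q)$ has an $m$-system, then $r<8k\sqrt p$.
\end{lemma}
\begin{proof}
For each member $\pi$, let $\ell_1,\ldots,\ell_k$ be equations of $\pi^\perp$, and set $F_\pi=(\ell_1\cdots\ell_k)^{q-1}$. For a member $\pi'$, the sum $\sum_{v\in\pi'}F_\pi(v)$ is $0$ if $\pi'=\pi$, and $(-1)^k$ otherwise. So the functions $F_\pi$ span a space of dimension at least $q^r$. Write $q=p^n$. Each $F_\pi$ is a product $\prod_{i=0}^{n-1}H_i^{p^i}$, where the $H_i$ are forms of degree $k(p-1)$ in $2r+1$ variables. Taking $n$th roots of the dimensions, we get:
$$p^r\leq\binom{2r+k(p-1)}{2r}\leq\theta^{-2r}(1-\theta)^{-k(p-1)}$$
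for every $0<\theta<1$. We take $\theta=\sqrt{2/p}$, and we use $-\log(1-\theta)\leq\theta/(1-\theta)$. This gives:
$$r\log2\leq\sqrt2\,k\,\frac{p-1}{p-2}\,(\sqrt p+\sqrt2)\leq2\sqrt2\,\big(1+\sqrt{2/3}\big)\,k\sqrt p<8(\log2)\,k\sqrt p.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, assertion 2)]
If $p=2$, then $r\leq2m+2$ by \cite{HM}. If $p>4m+9$, then $r\leq2m+3$ by assertion 1). In the remaining cases, $p$ is odd and $p\leq9k$, so that Lemma \ref{Rank} gives $r<24k^{3/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}\label{Example}

We recall a construction by field reduction (\cite{ST1}). Let $Q_0$ be an elliptic quadratic form on $V_0=\F_{q^k}^4$. It has $q^{2k}+1$ singular points, no two of which are orthogonal. On the $\F_q$-vector space $V=V_0\oplus\F_q$, we consider the form:
$$Q(v,y)=\operatorname{Tr}_{\F_{q^k}/\F_q}Q_0(v)+y^2.$$
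It defines a parabolic quadric of rank $r=2k=2m+2$. Each singular point of $Q_0$ is a totally singular subspace of $V$ of dimension $k$. The trace form is non-degenerate, so any two of these subspaces are perfectly paired. They form an $m$-system.

In this example, $(\pi+\pi')^\perp$ has codimension $r$ and contains no point of the associated $[k]$-ovoid. So Theorem \ref{T2} does not extend to codimension $r$, and the bound of Theorem \ref{T1}, assertion 1), cannot be lowered by more than one. For instance, for $p\geq17$, the quadric $Q(8,q)$ has a $1$-system, and $Q(2r,q)$ has none for $r\geq6$.

\begin{thebibliography}{99}

\bibitem{AR} A. M. Adamovich, G. L. Rybnikov, Tilting modules for classical groups and Howe duality in positive characteristic, \emph{Transform. Groups} 1 (1996), 1--34.

\bibitem{BAL} S. Ball, On ovoids of $O(5,q)$, \emph{Adv. Geom.} 4 (2004), 1--7.

\bibitem{BGS} S. Ball, P. Govaerts, L. Storme, On ovoids of parabolic quadrics, \emph{Des. Codes Cryptogr.} 38 (2006), 131--145.

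\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law, T. Penttila, Tight sets and $m$-ovoids of finite polar spaces, \emph{J. Combin. Theory Ser. A} 114 (2007), 1293--1314.

\bibitem{BS} M. Bardoe, P. Sin, The permutation modules for $\mathrm{GL}(n+1,\F_q)$ acting on $\mathbb P^n(\F_q)$ and $\F_q^{n+1}$, \emph{J. London Math. Soc.} 61 (2000), 58--80.

\bibitem{BM} A. Blokhuis, G. E. Moorhouse, Some $p$-ranks related to orthogonal spaces, \emph{J. Algebraic Combin.} 4 (1995), 295--316.

\bibitem{CSX} D. B. Chandler, P. Sin, Q. Xiang, The permutation action of finite symplectic groups of odd characteristic on their standard modules, \emph{J. Algebra} 318 (2007), 871--892.

\bibitem{DON} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} 212 (1993), 39--60.

\bibitem{GM} A. Gunawardena, G. E. Moorhouse, The non-existence of ovoids in $O_9(q)$, \emph{European J. Combin.} 18 (1997), 171--173.

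\bibitem{HM} N. Hamilton, R. Mathon, Existence and non-existence of $m$-systems of polar spaces, \emph{European J. Combin.} 22 (2001), 51--61.

\bibitem{HOW} R. Howe, Remarks on classical invariant theory, \emph{Trans. Amer. Math. Soc.} 313 (1989), 539--570.

\bibitem{JAN} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, American Mathematical Society, 2003.

\bibitem{KAN} W. M. Kantor, Ovoids and translation planes, \emph{Canad. J. Math.} 34 (1982), 1195--1207.

\bibitem{KAT} N. M. Katz, On a theorem of Ax, \emph{Amer. J. Math.} 93 (1971), 485--499.

\bibitem{LAN} A. Langer, $D$-affinity and Frobenius morphism on quadrics, \emph{Int. Math. Res. Not.} (2008).

\bibitem{PLE} W. Plesken, \emph{Group Rings of Finite Groups over $p$-adic Integers}, Lecture Notes in Mathematics 1026, Springer, 1983.

\bibitem{SER} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

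\bibitem{ST1} E. E. Shult, J. A. Thas, $m$-systems of polar spaces, \emph{J. Combin. Theory Ser. A} 68 (1994), 184--204.

\bibitem{ST2} E. E. Shult, J. A. Thas, $m$-systems and partial $m$-systems of polar spaces, \emph{Des. Codes Cryptogr.} 8 (1996), 229--238.

\bibitem{SIN} P. Sin, The $p$-rank of the incidence matrix of intersecting linear subspaces, \emph{Des. Codes Cryptogr.} 31 (2004), 213--220.

\bibitem{STE} R. Steinberg, Representations of algebraic groups, \emph{Nagoya Math. J.} 22 (1963), 33--56.

\end{thebibliography}

\end{document}
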